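\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\real}{Re}
\newcommand{\F}{\mathbb{F}}

\title{A constant bound for simultaneous embeddings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{conflict collection} is a set of planar graphs, each with $n$ vertices, such that no set of $n$ points in the plane supports a crossing-free straight-line drawing of every one of them. Brass et al.\ asked whether two graphs can form a conflict collection. For general $n$, the smallest conflict collections known so far, due to Steiner, have size $(3+o(1))\log_2 n$. We remove the dependence on $n$: for every $n\ge 16$ there is a conflict collection of at most $163$ planar graphs on $n$ vertices. For large $n$ the collection is explicit, whereas the best previous explicit construction had about $n^6$ members.

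We also show that there is a conflict collection of at most $23$ graphs on $90$ vertices. The previous record, over all $n$, was $30$. The question of Brass et al.\ remains open.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{straight-line embedding} of a planar graph $G$ on a point set $P\subseteq\mathbb{R}^2$ places the vertices of $G$ at distinct points of $P$ so that the segments representing the edges form a crossing-free drawing. A set $\mathcal{G}$ of planar $n$-vertex graphs is \emph{simultaneously embeddable} (without mapping) if all its members have straight-line embeddings on one and the same set of $n$ points. Otherwise $\mathcal{G}$ is a \emph{conflict collection}. We write $\sigma(n)$ for the minimum size of a conflict collection of $n$-vertex graphs, when there is one.

One can measure the difficulty of drawing many graphs on common points in two ways. The first is to ask how many points are needed to accommodate all planar $n$-vertex graphs. The answer is at least $(1.293-o(1))n$, as shown by Scheucher, Schrezenmaier and Steiner~\cite{scheucher}, and at most $n^{1+o(1)}$ by a recent preprint of Gordon~\cite{gordon}. The second is to allow only $n$ points and to ask how few graphs already cause a conflict. Every planar graph has a straight-line embedding, so $\sigma(n)\ge 2$. Brass et al.\ asked whether equality can hold.

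\begin{problem}[\cite{brass}]\label{problem:two}
Does $\sigma(n)=2$ hold for some $n$?
\end{problem}

Cardinal, Hoffmann and Kusters~\cite{cardinal} showed that conflict collections exist for all $n\ge 15$ and for no $n\le 10$, and that $\sigma(35)\le 7393$. A computer search~\cite{scheucher} gave $\sigma(11)\le 49$. For general $n$, Goenka, Semnani and Yip~\cite{goenka} proved $\sigma(n)=O(n\cdot 4^{n/11})$. Steiner~\cite{steiner} then used random stacked triangulations to obtain $\sigma(n)\le(3+o(1))\log_2 n$, which to our knowledge is the best bound to date. Our main result is that $\sigma(n)$ is bounded. In particular, this settles its order of magnitude.

\begin{theorem}\label{thm:main}
For every $n\ge 16$, we have $\sigma(n)\le 163$.
\end{theorem}

For large $n$ the proof involves no randomness. It therefore also improves the explicit conflict collections of size $n(n-1)\cdots(n-5)+1$ constructed in~\cite{steiner}.

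\begin{theorem}\label{thm:explicit}
For every $n\ge 2^{22}$, there is an explicit conflict collection of at most $163$ stacked triangulations on $n$ vertices. Their maximum degree is bounded by an absolute constant.
\end{theorem}

For the remaining $n$ we use Steiner's probabilistic argument with a sharper count of order types. This also brings us closer to Problem~\ref{problem:two}. The smallest conflict collections known for any $n$ had size $30$ (see~\cite{steiner} and the survey~\cite{dujmovic}).

\begin{theorem}\label{thm:small}
We have $\sigma(90)\le 23$.
\end{theorem}

None of the proofs needs a computer. We do not resolve Problem~\ref{problem:two}, and we have no reason to believe that $163$ or $23$ is optimal.

The construction for Theorem~\ref{thm:explicit} builds on an idea of Cardinal et al.~\cite{cardinal}, which was also used by Goenka et al.~\cite{goenka}. One plants small triangulations in the faces of a skeleton, and sorts the embeddings into classes within which the planted pieces must occupy the same points. In those papers a class fixes the position of the whole skeleton, and in~\cite{goenka} the number of classes grows with $n$. We fix only the positions of $128$ consecutive triangles around one vertex close to the outer face. Our graphs are designed so that, on any point set and for any choice of outer face, there are only $81$ possibilities for these positions. We fill the triangles according to a ternary code that prevents any three graphs from sharing a position. Hence $2\cdot 81+1$ graphs are in conflict.

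\medskip
\paragraph{\textbf{Overview.}} Section~\ref{sect:prelim} collects the geometric facts we need. Section~\ref{sect:explicit} contains the construction and proves Theorem~\ref{thm:explicit}. In Section~\ref{sect:smalln} we count order types and prove Theorem~\ref{thm:small}. Section~\ref{sect:mainproof} combines the two methods to prove Theorem~\ref{thm:main}.

\section{Triangles and straight-line embeddings}\label{sect:prelim}

A point set is in \emph{general position} if no three of its points are collinear. A \emph{triangulation} is a maximal planar graph with at least four vertices. To \emph{insert} a vertex into a triangular face means to add a new vertex adjacent to the three corners of the face. A triangulation is \emph{stacked} if it arises from a triangle by repeated insertions. We use the following standard facts, the second of which rests on Whitney's theorem.

\begin{observation}\label{obs:standard}
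\noindent
\begin{itemize}
\item[(i)] Straight-line embeddings survive small perturbations of the points. Hence a simultaneously embeddable collection can be embedded on a set in general position.
\item[(ii)] A triangulation $G$ has a unique embedding in the sphere up to homeomorphism. In particular, if a subgraph $H$ of $G$ is a triangulation, then the distribution of the remaining vertices of $G$ among the faces of $H$ is the same in every drawing.
\item[(iii)] In a straight-line embedding of a triangulation, the convex hull of the vertices is the triangle bounding the outer face, and the other faces are triangles which tile it.
\end{itemize}
\end{observation}

Throughout, ``inside'' means ``in the interior of''. Both parts of the next lemma appear in~\cite[Section~3]{cardinal}. We include the short proofs.

\begin{lemma}[cf.~\cite{cardinal}]\label{lemma:triangle}
Let $P$ be a finite set in general position and let $a,b,c\in P$ be distinct.
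\begin{itemize}
\item[(i)] A point $p\in P$ inside $abc$ is determined by the numbers of points of $P$ inside $pab$, $pbc$ and $pca$.
\item[(ii)] Suppose that exactly two points of $P$ lie inside $abc$. Then $abc$ has a side such that neither of the two points lies inside the triangle spanned by this side and the other point.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any other point $p'\in P$ inside $abc$ lies inside one of the three triangles, say $pab$. Then $p'ab$ has strictly fewer points of $P$ inside than $pab$.

(ii) If one of the two points lies inside the triangle spanned by a side and the other point, then the line through the two points crosses that side. This line crosses only two sides of $abc$.
\end{proof}

Call a two-element subset $X$ of a point set $P$ \emph{removable} if $\conv(P\setminus X)$ is a triangle disjoint from~$X$.

\begin{lemma}\label{lemma:removable}
Let $P$ be a finite set of at least six points in general position whose convex hull is a triangle $abc$. Then $P$ has at most six removable pairs.
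\end{lemma}

\begin{proof}
We repeatedly use that a vertex of the convex hull remains one when other points are deleted. Every removable pair contains at least one of the corners $a,b,c$.

Suppose that $\{a,x\}$ is removable and $x\notin\{b,c\}$. Then $\conv(P\setminus\{a\})$ has at most four vertices, and $b,c,x$ are among them. So there are at most two such points $x$. Call $a$ \emph{double} if there are two, and define this in the same way for $b$ and $c$.

Suppose that $a$ is double, with the two points $x$ and $x'$. Then $\conv(P\setminus\{a\})$ is a quadrilateral, and we may assume that its vertices are $b,x,x',c$ in cyclic order. As $\{a,x'\}$ is removable, $\conv(P\setminus\{a,x'\})$ is the triangle $bxc$. If $\{a,b\}$ were removable, then $\conv(P\setminus\{a,b\})$ would be the triangle $xx'c$. A sixth point of $P$ would then lie in both triangles, and hence on the diagonal $xc$, contrary to general position. So $\{a,b\}$ is not removable, and by symmetry neither is $\{a,c\}$.

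If $d$ corners are double, it follows that at most $3+d$ removable pairs contain exactly one corner, and at most $\binom{3-d}{2}$ contain two. The sum is at most $6$ for each $d\in\{0,1,2,3\}$.
\end{proof}

\section{Explicit construction}\label{sect:explicit}

In this section we prove Theorem~\ref{thm:explicit}. We first define the gadgets, then analyse their embeddings, and finally choose the code.

For a positive integer $t$, let $e(t)$ be the largest power of $2$ dividing $t$. For $L\in\{256,512\}$ we define a stacked triangulation $H_L$ on the vertices $z,v_0,v_1,\ldots,v_L$. Start with the triangle $zv_0v_L$. Then take $t=1,\ldots,L-1$ in order of decreasing $e(t)$, and insert $v_t$ into the triangle $zv_{t-e(t)}v_{t+e(t)}$. The neighbours of $z$ appear around it in the cyclic order $v_0,\ldots,v_L$, and $H_L$ has three kinds of faces:
\begin{itemize}
\item the \emph{gate} $zv_Lv_0$;
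\item the \emph{slots} $zv_{i-1}v_i$, for $1\le i\le L$;
\item the \emph{back faces} $v_{t-e(t)}v_tv_{t+e(t)}$, for $1\le t\le L-1$.
\end{itemize}

\begin{definition}
Let $L\in\{256,512\}$ and let $w=(w_1,\ldots,w_L)$ be a word over $\F_3=\{0,1,-1\}$. The \emph{gadget} $H(w)$ is obtained from $H_L$ as follows. For every $i$, insert a vertex $p_i$ into the slot $zv_{i-1}v_i$, and then insert a vertex $q_i$ into
$$p_iv_{i-1}v_i\ \text{ if }w_i=0,\qquad p_izv_i\ \text{ if }w_i=1,\qquad p_izv_{i-1}\ \text{ if }w_i=-1.$$
A \emph{gadget graph} is obtained from a triangulation by gluing a gadget into each of its faces, identifying the triangle $zv_Lv_0$ of the gadget with the boundary of the face.
\end{definition}

Gluing in a gadget of length $L$ adds $3L-1$ vertices. A gadget graph $G$ is a triangulation, and each of its faces is a face of one of its gadgets other than the gate. From the point of view of any one gadget, all other vertices of $G$ lie in its gate.

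Renaming $v_i$ as $v_{L-i}$ for all $i$, and renumbering the slots accordingly, turns $H(w)$ into $H(\overline{w})$, where
$$\overline{w}=(-w_L,\ldots,-w_1)$$
is the \emph{mirror word}. We call this \emph{mirroring} the gadget. It changes only the labels.

\begin{definition}
A \emph{window} of a point set $P$ is a tuple $(x;y_0,y_1,\ldots,y_{128})$ of points of $P$. A straight-line embedding of a gadget graph on $P$ \emph{uses} this window if there are a gadget of the graph, possibly mirrored, and an index $j$ with $0\le j\le L-128$ such that
\begin{itemize}
\item $z$ is placed at $x$, and $v_{j+s}$ is placed at $y_s$ for $0\le s\le 128$, and
\item none of the slots $j+1,\ldots,j+128$ contains the outer face.
\end{itemize}
If $w$ is the word of the gadget in this labelling, we say that the embedding \emph{shows} $(w_{j+1},\ldots,w_{j+128})$ in the window.
\end{definition}

The next statement is the core of the proof. Its list of windows depends on the point set only.

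\begin{proposition}\label{prop:windows}
For every set $P$ of $n$ points in general position there is a list of at most $81$ windows such that every straight-line embedding of an $n$-vertex gadget graph on $P$ uses a window from the list.
\end{proposition}

\begin{proof}
Consider such an embedding and identify the vertices with the points of $P$. The convex hull of $P$ is a triangle. Take the gadget to which the outer face belongs, and consider the induced drawing of its subgraph $H_L$. The outer face of this drawing is a slot or a back face. Let $T$ be the closed triangle that is the convex hull of the drawing of $H_L$. After mirroring the gadget if necessary, the cyclic order $v_0,\ldots,v_L$ around $z$ is counterclockwise.

The back faces contain no points of $P$. So every point of $P\cap T$ that is not a vertex of $H_L$ lies inside a bounded slot or inside the gate. These faces are triangles with corner $z$. The open wedges that they span at $z$ are pairwise disjoint and contain none of $v_0,\ldots,v_L$. This gives the following property.

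\begin{itemize}
\item[$(*)$] Order the points of $(P\cap T)\setminus\{z\}$ counterclockwise around $z$. If slot $l$ is bounded, then exactly two points, namely $p_l$ and $q_l$, come between $v_{l-1}$ and $v_l$.
\end{itemize}

\emph{Case 1: the outer face of $H_L$ is a slot $zv_{i-1}v_i$.} Then $T$ contains all points of $P$ except $p_i$ and $q_i$, so $\{p_i,q_i\}$ is removable. By Lemma~\ref{lemma:removable} there are at most $6$ possibilities for $T$. Since $z$ is a corner of $T$, there are at most $18$ possibilities for the pair $(T,z)$.

Let $r_0,\ldots,r_N$ be the points of $(P\cap T)\setminus\{z\}$ in counterclockwise order within the angle of $T$ at $z$. This sequence is determined by $(T,z)$. We have $r_0=v_i$ and $r_N=v_{i-1}$, so $(*)$ yields
$$v_{i+s}=r_{3s}\quad(0\le s\le L-i),\qquad v_{i-1-s}=r_{N-3s}\quad(0\le s\le i-1).$$
As $(L-i)+(i-1)\ge 255$, one of $L-i$ and $i-1$ is at least $128$. Hence the embedding uses one of the windows
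$$(z;r_0,r_3,\ldots,r_{384}),\qquad (z;r_{N-384},r_{N-381},\ldots,r_N).$$
So $36$ windows suffice for this case.

\emph{Case 2: the outer face of $H_L$ is a back face $v_{t-e}v_tv_{t+e}$, where $e=e(t)$.} Now $T=\conv(P)$, and $z$ lies inside $T$. By Observation~\ref{obs:standard}(ii), the points inside the triangle $zv_{t-e}v_t$ are $v_{t-e+1},\ldots,v_{t-1}$ and the vertices inserted into the slots $t-e+1,\ldots,t$. These are $3e-1$ points. Likewise $zv_tv_{t+e}$ has $3e-1$ points inside, and the remaining $n-4-2(3e-1)$ points lie inside $zv_{t-e}v_{t+e}$. By Lemma~\ref{lemma:triangle}(i), the point $z$ is determined by the number $e\in\{1,2,4,\ldots,256\}$ and by the corner of $T$ at which $v_t$ is placed. In particular, we do not need to know $t$.

Number the points of $P\setminus\{z\}$ counterclockwise around $z$ as $r_0=v_t,r_1,r_2,\ldots$, with indices modulo $n-1$. This numbering is determined by the same two data. All slots are bounded, so $(*)$ yields
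$$v_{t+s}=r_{3s}\quad(-t\le s\le L-t).$$
If $e\in\{64,128,256\}$, then both $t$ and $L-t$ are at least $64$, and the embedding uses the window $(z;r_{-192},r_{-189},\ldots,r_{192})$. For the other six values of $e$ we use that $t$ or $L-t$ is at least $128$. The embedding then uses one of
$$(z;r_0,r_3,\ldots,r_{384}),\qquad (z;r_{-384},r_{-381},\ldots,r_0).$$
So $3\cdot(3+6\cdot 2)=45$ windows suffice for this case, and $36+45=81$ suffice in total.
\end{proof}

A window does not tell us which part of a word is shown in it, or whether the word is mirrored. We therefore need words any three of which show three different letters in some position, however they are shifted and mirrored. Without shifts and mirroring, this is the classical notion of a perfect $3$-hash code, or trifferent code~\cite{korner}. We take our words from the ternary Kloosterman code, and use Weil's bound in the following form.

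\begin{theorem}[Weil; see {\cite[Theorem~5.45]{lidl}}]\label{thm:weil}
Let $\psi$ be a non-trivial additive character of $\F_q$, and let $A,B\in\F_q$ be not both zero. Then
$$\Big|\sum_{x\in\F_q^*}\psi(Ax+Bx^{-1})\Big|\le 2\sqrt{q}.$$
\end{theorem}

Fix a generator $g$ of $\F_{243}^*$, and let $\Tr:\F_{243}\to\F_3$ be the trace. For $c\in\F_{243}^*$, say that a word $u$ over $\F_3$ has \emph{type} $c$ if there are $A,B\in\F_{243}$ with $AB=c$ and
$$u_s=\Tr(Ag^s+Bg^{-s})\quad\text{for every position }s.$$
A block of consecutive letters of such a word again has type $c$, because a shift by $j$ replaces $(A,B)$ with $(Ag^j,Bg^{-j})$. The mirror word also has type $c$, because for a word of length $L$ mirroring replaces $(A,B)$ with $(-Bg^{-L-1},-Ag^{L+1})$.

\begin{lemma}\label{lemma:code}
Let $c_1,c_2,c_3\in\F_{243}^*$ be distinct, and let $u^1,u^2,u^3$ be words of length $128$ and of types $c_1,c_2,c_3$, respectively. Then $\{u^1_s,u^2_s,u^3_s\}=\F_3$ for some position $s$.
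\end{lemma}

\begin{proof}
Write $u^i_s=f_i(g^s)$, where $f_i(x)=\Tr(A_ix+B_ix^{-1})$ and $A_iB_i=c_i$. Let $R$ be the number of $x\in\F_{243}^*$ for which $f_1(x),f_2(x),f_3(x)$ are distinct. Let $\omega$ be a primitive complex third root of unity. For $a_1,a_2,a_3\in\F_3$, consider the expression
$$2+4\real\omega^{a_1+a_2+a_3}-2\sum_{i<j}\real\omega^{a_i-a_j}.$$
It equals $2+4+3=9$ if the $a_i$ are distinct, $2-2-0=0$ if exactly two of them are equal, and $2+4-6=0$ if all three are equal. Put $K(A,B)=\real\sum_{x\ne 0}\omega^{\Tr(Ax+Bx^{-1})}$. Summing the expression over all $x\neq 0$, with $a_i=f_i(x)$, gives
$$9R=484+4K(A_1+A_2+A_3,B_1+B_2+B_3)-2\sum_{i<j}K(A_i-A_j,B_i-B_j).$$
By Theorem~\ref{thm:weil} we have $|K(A,B)|\le 2\sqrt{243}<32$ for $(A,B)\ne(0,0)$, while $K(0,0)=242$ is positive. The pairs $(A_i,B_i)$ are distinct, because their products are. Hence $9R>484-4\cdot 32-6\cdot 32>0$.

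So the three values are distinct at $x=g^s$ for some $1\le s\le 242$. Since $g^{121}=-1$ and $f_i(-x)=-f_i(x)$, we can take $s\le 121$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $n\ge 2^{22}$. Let $\beta\in\{0,\ldots,1534\}$ be the residue of $2n-4$ modulo $1535$. As $3071\equiv 1\pmod{1535}$ and $3071\beta<5\cdot 10^6$, there is an integer $\alpha\ge 4$ with
$$1535\alpha+3071\beta=2n-4.$$
This equation shows that $\alpha+\beta$ is even. Let $S$ be the graph on $\{1,\ldots,(\alpha+\beta)/2+2\}$ in which two distinct numbers are adjacent if they differ by at most $3$. It is a stacked triangulation with $\alpha+\beta$ faces and maximum degree at most $6$.

For $c\in\F_{243}^*$, let $G_c$ be the gadget graph obtained from $S$ by gluing a gadget of length $256$ into $\alpha$ of the faces and a gadget of length $512$ into the other $\beta$ faces. In every gadget we use the word
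$$w_i=\Tr(g^i+cg^{-i}),\qquad 1\le i\le L.$$
The choice of faces and of the identifications does not matter. The graph $G_c$ is a stacked triangulation, and its number of vertices is
$$\frac{\alpha+\beta}{2}+2+767\alpha+1535\beta=n.$$
Every vertex belongs to at most six gadgets, so the maximum degree is bounded by an absolute constant.

We claim that the graphs $G_c$ with $c\in\{g,g^2,\ldots,g^{163}\}$ form a conflict collection. Suppose that they all embed on a set $P$ of $n$ points, which we may take in general position. Since $163>2\cdot 81$, Proposition~\ref{prop:windows} gives three distinct values $c_1,c_2,c_3$ whose embeddings use the same window $(x;y_0,\ldots,y_{128})$. The words they show in it have types $c_1,c_2,c_3$. By Lemma~\ref{lemma:code}, these words have three different letters in some position $s$.

In each of the three embeddings, the triangle $xy_{s-1}y_s$ is a bounded slot. Thus exactly two points of $P$ lie inside it, and they carry the two vertices $p_i,q_i$ of that slot. The vertex $q_i$ lies inside the triangle spanned by $p_i$ and the side $y_{s-1}y_s$, $xy_s$ or $xy_{s-1}$, according as the letter is $0$, $1$ or $-1$. All three sides occur, which contradicts Lemma~\ref{lemma:triangle}(ii).
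\end{proof}

\section{Counting order types for small $n$}\label{sect:smalln}

Call two labelled point sets $(p_1,\ldots,p_n)$ and $(p'_1,\ldots,p'_n)$ in general position \emph{equivalent} if corresponding triples always have the same orientation, or always have opposite orientations. In other words, they have the same labelled order type up to reflection. Whether two segments cross is determined by the orientations of the triples of their endpoints, and is unaffected by reflection. So the bijection $p_i\mapsto p_i'$ between equivalent sets carries straight-line embeddings to straight-line embeddings.

In~\cite{steiner}, order types of small sets are counted with Warren's theorem~\cite{warren}. We obtain a better bound by using that each orientation determinant involves only three of the points and is affine in each of them. As in~\cite{catanese}, we count bounded regions through the critical points of a sum of logarithms. These in turn are counted by the multihomogeneous B\'ezout theorem.

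\begin{theorem}[\cite{morgan}; see also {\cite[Section~5]{dedieu}}]\label{thm:bezout}
Let $N$ variables be divided into groups of sizes $k_0,\ldots,k_m$. Let $Q_1,\ldots,Q_N$ be complex polynomials, where $Q_i$ has degree at most $d_{ij}$ in the variables of group $j$. Then the number of isolated common zeros of $Q_1,\ldots,Q_N$ in $\mathbb{C}^N$ is at most the coefficient of $\zeta_0^{k_0}\cdots\zeta_m^{k_m}$ in
$$\prod_{i=1}^N(d_{i0}\zeta_0+\cdots+d_{im}\zeta_m).$$
\end{theorem}

Put
$$D_n=\binom{n-1}{2}+2(n-4)=\frac{n^2+n-14}{2}.$$

\begin{proposition}\label{prop:ordertypes}
For $n\ge 5$, the labelled $n$-point sets in general position with a triangular convex hull form at most $\binom{n}{3}(D_n^2/2)^{n-4}$ equivalence classes.
\end{proposition}

\begin{proof}
There are $\binom n3$ choices for the labels of the corners. It therefore suffices to prove the bound $(D_n^2/2)^{n-4}$ when the corners are $p_{n-2},p_{n-1},p_n$.

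An affine map moves the corners to three fixed points. Next, multiply the three barycentric coordinates of every point by three positive constants, and renormalise. This multiplies each orientation determinant by a positive number, and for suitable constants it moves $p_{n-3}$ to the centroid. Both steps produce equivalent sets. So we may regard the last four points as fixed, and describe the other $m=n-4$ points by a vector $x\in\mathbb{R}^{2m}$.

Let $\mathcal{S}$ be the set of triples of labels that meet $\{1,\ldots,m\}$. For $\tau\in\mathcal{S}$, let $\delta_\tau(x)$ be the orientation determinant of the triple $\tau$. The signs of the $\delta_\tau(x)$ determine the equivalence class. On the set where no $\delta_\tau$ vanishes, define
$$\Psi(x)=\sum_{\tau\in\mathcal{S}}\frac{\nabla\delta_\tau(x)}{\delta_\tau(x)}\in\mathbb{R}^{2m}.$$
By Sard's theorem, $\Psi$ has a regular value $\xi\in\mathbb{R}^{2m}$.

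Fix a sign vector attained by one of our point sets, and let $\Omega\subseteq\mathbb{R}^{2m}$ be the set of all $x$ attaining it. This set is non-empty and open. It is bounded, since the signs of the triples with two corners keep all points in the fixed triangle. At each boundary point of $\Omega$, some $\delta_\tau$ vanishes. Hence the function $\sum_\tau\log|\delta_\tau(x)|-\langle\xi,x\rangle$ tends to $-\infty$ at the boundary and attains a maximum in $\Omega$. At this point $\Psi(x)=\xi$, and the Jacobian matrix of $\Psi$ is invertible. So $x$ is an isolated solution of $\Psi(x)=\xi$, even over $\mathbb{C}$.

Setting $u_\tau=1/\delta_\tau(x)$, we obtain an isolated complex solution of the square polynomial system
$$u_\tau\delta_\tau(x)=1\quad(\tau\in\mathcal{S}),\qquad \sum_{\tau\in\mathcal{S}}u_\tau\frac{\partial\delta_\tau}{\partial x_l}(x)=\xi_l\quad(1\le l\le 2m).$$
Different sign vectors give different solutions.

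We apply Theorem~\ref{thm:bezout}. Group $0$ consists of all the $u_\tau$, and for $1\le i\le m$ group $i$ consists of the two coordinates of $p_i$. Every equation has degree at most $1$ in each group, and $\delta_\tau$ does not involve $p_i$ for $i\notin\tau$. The product in the theorem is homogeneous, so we may set $\zeta_0=1$. Thus the number of sign vectors is at most the coefficient of $\zeta_1^2\cdots\zeta_m^2$ in
$$(1+\zeta_1+\cdots+\zeta_m)^{2m}\prod_{\tau\in\mathcal{S}}\Big(1+\sum_{i\in\tau,\ i\le m}\zeta_i\Big).$$
No coefficient decreases if each factor $1+\ell$ is replaced by the power series $\exp(\ell)$. Each label lies in $\binom{n-1}{2}$ triples, so the product becomes $\exp(D_n(\zeta_1+\cdots+\zeta_m))$. Its coefficient of $\zeta_1^2\cdots\zeta_m^2$ is $(D_n^2/2)^m$.
\end{proof}

Let $\mathcal{T}_n$ be the set of labelled triangulations on $\{1,\ldots,n\}$ obtained from the complete graph on $\{1,2,3,4\}$ by inserting the vertices $5,\ldots,n$, in this order, into arbitrary faces. We quote three facts about this family.

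\begin{lemma}[{\cite[Section~2]{cardinal}}]\label{lemma:chk}
Let $n\ge 4$ and let $P$ be a set of $n$ points in the plane.
\begin{itemize}
\item[(i)] We have $|\mathcal{T}_n|=2^{n-4}(n-3)!$.
\item[(ii)] Each bijection $\{1,\ldots,n\}\to P$ is a straight-line embedding of at most one member of $\mathcal{T}_n$.
\item[(iii)] At most $\frac18(5n+12)(n-1)!$ members of $\mathcal{T}_n$ have a straight-line embedding on $P$.
\end{itemize}
\end{lemma}

The next lemma is the union bound of~\cite{steiner}, applied with Proposition~\ref{prop:ordertypes} and Lemma~\ref{lemma:chk}(iii). Put
$$B_n=\binom n3\frac{(D_n/2)^{2(n-4)}}{(n-3)!},\qquad \rho_n=\frac{(5n+12)(n-1)(n-2)}{2^{n-1}}.$$

\begin{lemma}\label{lemma:union}
Let $n\ge 5$ and $k\ge 1$ be integers. If $B_n\rho_n^{k-1}<1$, then $\sigma(n)\le k$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ contain one labelled point set from each class counted in Proposition~\ref{prop:ordertypes}. Choose $G_1,\ldots,G_k\in\mathcal{T}_n$ uniformly and independently.

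Suppose that they are simultaneously embeddable. By Observation~\ref{obs:standard}, they embed on a set in general position with a triangular convex hull. Label this set according to the embedding of $G_1$, and pass to the equivalent member $P=(p_1,\ldots,p_n)$ of $\mathcal{P}$. Then $i\mapsto p_i$ is a straight-line embedding of $G_1$, and each of $G_2,\ldots,G_k$ has some straight-line embedding on $P$.

For a fixed $P$, Lemma~\ref{lemma:chk} shows that this event has probability at most $\rho_n^{k-1}/|\mathcal{T}_n|$. As $|\mathcal{P}|/|\mathcal{T}_n|\le B_n$, the graphs are simultaneously embeddable with probability at most $B_n\rho_n^{k-1}<1$. So some outcome is a conflict collection with at most $k$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We have $\binom{90}{3}=117480<2^{17}$ and $D_{90}/2=2044<2^{11}$. Since $87/\mathrm{e}>32$, Stirling's lower bound gives $87!>\sqrt{174\pi}\cdot 2^{435}>2^{439}$. Therefore
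$$B_{90}<2^{17+11\cdot 172-439}=2^{1470}.$$
Moreover $462\cdot 89\cdot 88=3618384<2^{22}$, so $\rho_{90}<2^{-67}$. Hence $B_{90}\rho_{90}^{22}<2^{1470-1474}<1$, and Lemma~\ref{lemma:union} applies with $k=23$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:mainproof}

It remains to check that the counting argument covers all values of $n$ below the range of the construction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:explicit} and Lemma~\ref{lemma:union}, it suffices to show that $B_n\rho_n^{162}<1$ for $16\le n\le 2^{22}$.

For $n=16$ we have $\rho_{16}=19320/32768<0.59<2^{-3/4}$. Using $(129/128)^{24}<5/4$, we also have
$$B_{16}=\frac{560\cdot(129/2)^{24}}{13!}<\frac{700}{13!}\cdot 2^{144}<2^{121}.$$
Thus $B_{16}\rho_{16}^{162}<2^{121-121.5}<1$.

For every $n\ge 16$,
$$\frac{\rho_{n+1}}{\rho_n}=\frac12\cdot\frac{5n+17}{5n+12}\cdot\frac{n}{n-2}\le\frac12\cdot\frac{97}{92}\cdot\frac{16}{14}<0.61<2^{-2/3}.$$
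By induction $\rho_n<2^{-2(n-15)/3}$, and so $\rho_n^{162}<2^{-108(n-15)}$. For $n\ge 17$ we have $D_n\le n^2$ and $\binom n3\le(n-3)!$, which give $\log_2B_n\le(4\log_2n-2)(n-4)$. It is therefore enough to verify that
$$4\log_2n-2\le 108\cdot\frac{n-15}{n-4}.$$
Both sides increase with $n$, so we can treat three ranges by their endpoints.
\begin{itemize}
\item For $17\le n\le 25$, the left side is less than $16.6$ and the right side is at least $216/13>16.6$.
\item For $26\le n\le 2^{14}$, the left side is at most $54$ and the right side is at least $54$.
\item For $2^{14}\le n\le 2^{22}$, the left side is at most $86$ and the right side exceeds $100$.
\end{itemize}
This covers all remaining values of $n$.
\end{proof}

\end{document}
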